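\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EZ}{\mathbb{E}_{\mathbf{Z}}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Rt}{\widetilde{\mathbf{R}}}
\newcommand{\bTh}{\pmb{\Theta}}

\begin{document}

\title{A Short Proof of the Closed-Form Net Throughput of RIS-Assisted
Cell-Free Massive MIMO Over Spatially-Correlated Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a reconfigurable intelligent surface (RIS) assists a Cell-Free Massive
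multiple-input multiple-output (MIMO) system, the channels are neither Gaussian
nor independent across the access points (APs). Van Chien, Ngo, Chatzinotas,
Di Renzo, and Ottersten nevertheless obtained closed-form expressions for the
uplink and downlink net throughput with maximum-ratio processing, through a
case-by-case expansion of fourth-order moments. This paper gives a short,
self-contained proof of both expressions in their full generality. Once the
channels between the users and the RIS are fixed, the APs observe independent
Gaussian variables. The law of total variance then splits the variance of every
effective channel gain into three terms, each of which takes one line to
evaluate. This single calculation covers the beamforming uncertainty and the
interference from every user, in both link directions.
\end{abstract}

\section{Introduction}

Closed-form throughput expressions are a basic design tool in Massive
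multiple-input multiple-output (MIMO), since they allow resources to be
allocated from the channel statistics alone \cite{Marzetta}. In Cell-Free
Massive MIMO, many distributed access points (APs) jointly serve the users.
Under independent Rayleigh fading, the analysis of maximum-ratio (MR) processing
in such a network rests on two properties: the channels are Gaussian, and
different APs contribute independent terms \cite{NgoCF}.

A reconfigurable intelligent surface (RIS) \cite{Wu} with fading on both sides
removes both properties. Each reflected channel is a product of Gaussian
vectors, and all the APs share the links between the RIS and the users.
Van Chien \emph{et al.} \cite{Chien} analyzed this system with arbitrary spatial
correlation, phase shifts, and pilot reuse. Their main results,
\cite[Theorems~1 and~2]{Chien}, give the effective
signal-to-interference-plus-noise ratio (SINR) of the uplink and of the downlink
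exactly. Their proof first establishes five fourth-order identities for the
channels and a covariance formula for pairs of APs. It then treats the desired
user, the other users with the same pilot, and the remaining users in turn, each
time separating equal from distinct AP indices. The downlink takes a second
computation.

Related analyses are arranged in a similar way. In \cite{ChienNote}, the fourth
moment of an RIS-assisted channel at a colocated array is found by expanding the
direct and reflected parts. In \cite{Shi}, the uplink interference of a related
cell-free model is evaluated by cases over the AP and pilot indices. In
\cite{Ezaz}, the downlink with multi-antenna APs is described by three moment
lemmas and three separate expressions for the uncertainty and interference
terms, with the proofs omitted. We are not aware of a complete proof of the two
theorems of \cite{Chien} that is simpler than the original one.

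In this paper, we condition on the user--RIS channels before expanding any
product. The contributions are the following:
\begin{itemize}
\item We compute the mean and variance of an arbitrarily weighted MR gain in one
step. The calculation has no cases over users or pairs of APs, and needs no
individual fourth-order moment of the RIS-assisted channels.
\item We obtain both theorems of \cite{Chien} by substitution, for every finite
system size and with no added assumption.
\end{itemize}

The model, the estimator, and the two theorems are due to \cite{Chien}. The
tools are classical: the law of total variance, the Gaussian moment formula of
Isserlis and Reed \cite{Isserlis,Reed}, and the use-and-then-forget bound
\cite{Medard,Marzetta}. The last two are reproved in
Appendix~\ref{app:useful}. Conditional Gaussianity is already implicit in
\cite[Appendix~B]{Chien} and \cite{ChienNote}, where it is applied to the
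reflected part of individual moments. The simplification here comes from
applying it to the whole gain, including the direct links, the pilot noise, and
the sum over the APs, and from computing a variance instead of a second moment.

Section~\ref{sec:model} sets up the model and states the variance formula.
Sections~\ref{sec:UL} and~\ref{sec:DL} treat the uplink and the downlink, and
Section~\ref{sec:concl} concludes. The proofs are collected in the Appendix.

\textit{Notation}: Vectors and matrices are in bold type. We write
$(\cdot)^\ast$ for the conjugate, $(\cdot)^H$ for the conjugate transpose,
$\tr(\cdot)$ for the trace, and $\ind{\cdot}$ for an indicator. For complex
random variables, $\Cov\{X,Y\}=\E\{XY^\ast\}-\E\{X\}\E\{Y^\ast\}$ and
$\Var\{X\}=\Cov\{X,X\}$. Random vectors are \emph{jointly circular Gaussian} if
their concatenation has a circularly symmetric Gaussian law
$\CN(\mathbf{0},\mathbf{C})$, where $\mathbf{C}$ may be singular. Unless a range
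is shown, $m,m'$ run over the APs and $l$ runs over the users.

\section{System Model and Channel Estimation}\label{sec:model}

Following \cite{Chien}, $M$ single-antenna APs serve $K$ single-antenna users in
time-division duplex with the help of an $N$-element RIS. The phase shift matrix
$\pmb{\Phi}\in\mathbb{C}^{N\times N}$ is deterministic and otherwise arbitrary.
The channels are reciprocal and are drawn anew in each coherence interval of
$\tau_c$ symbols, of which $\tau_p<\tau_c$ carry pilots. All the receiver noises
are independent of each other and of the channels.

\subsection{Channel Model}

The direct, AP--RIS, and user--RIS channels are the mutually independent
variables
\begin{equation}
g_{mk}\sim\CN(0,\beta_{mk}),\qquad
\mathbf{h}_m\sim\CN(\mathbf{0},\mathbf{R}_m),\qquad
\bz_k\sim\CN(\mathbf{0},\Rt_k),
\end{equation}
where $\beta_{mk}\geq0$ and $\mathbf{R}_m,\Rt_k$ are any positive semi-definite
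$N\times N$ matrices. The aggregated channel from user~$k$ to AP~$m$ is
$u_{mk}=g_{mk}+\mathbf{h}_m^H\pmb{\Phi}\bz_k$. Define
\begin{equation}
\bA_m=\pmb{\Phi}^H\mathbf{R}_m\pmb{\Phi},\qquad
\bTh_{mk}=\bA_m\Rt_k,\qquad
\delta_{mk}=\beta_{mk}+\tr(\bTh_{mk}).
\end{equation}

Let a subscript $\mathbf{Z}$ indicate conditioning on
$\mathbf{Z}=(\bz_1,\ldots,\bz_K)$. For fixed $\mathbf{Z}$, the vector
$(u_{m1},\ldots,u_{mK})$ is a linear function of
$(g_{m1},\ldots,g_{mK},\mathbf{h}_m^\ast)$. Hence, \emph{given $\mathbf{Z}$,
these $M$ vectors are independent and circular Gaussian}, with
\begin{equation}\label{eq:cond}
\EZ\{u_{mi}^\ast u_{ml}\}=\bz_i^H\bA_m\bz_l+\beta_{ml}\ind{i=l}.
\end{equation}
Averaging over $\mathbf{Z}$ gives
\begin{equation}\label{eq:second}
\E\{u_{mi}^\ast u_{ml}\}=\delta_{ml}\ind{i=l}.
\end{equation}

\subsection{Pilot Training Phase}

Every user sends one of $\tau_p$ orthonormal pilots with normalized
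signal-to-noise ratio (SNR) $p$. Let $\cP_k$ be the set of users whose pilot is
that of user~$k$, so that $k\in\cP_k$. After correlating with this pilot, AP~$m$
holds
\begin{equation}
y_{pmk}=\sqrt{p\tau_p}\sum_{i\in\cP_k}u_{mi}+w_{pmk},\qquad
w_{pmk}\sim\CN(0,1).
\end{equation}
By \eqref{eq:second}, $\E\{y_{pmk}^\ast u_{mk}\}=\sqrt{p\tau_p}\,\delta_{mk}$
and $\E\{|y_{pmk}|^2\}=1+p\tau_p\sum_{i\in\cP_k}\delta_{mi}$. The linear minimum
mean-square error estimate of $u_{mk}$ is therefore
$\hat u_{mk}=c_{mk}y_{pmk}$, with
\begin{equation}\label{eq:est}
c_{mk}=\frac{\sqrt{p\tau_p}\,\delta_{mk}}{1+p\tau_p\sum_{i\in\cP_k}\delta_{mi}},
\qquad
\gamma_{mk}:=\E\{|\hat u_{mk}|^2\}=\sqrt{p\tau_p}\,c_{mk}\delta_{mk}.
\end{equation}
With MR processing, every effective gain is a weighted sum of products of an
estimate and a channel. The next lemma covers all such sums.

\begin{lemma}\label{lem:gain}
Fix two users $k$ and $l$, possibly equal, and real numbers $a_1,\ldots,a_M$.
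Put $b_m=\sqrt{p\tau_p}\,a_mc_{mk}$ and $\chi=\ind{l\in\cP_k}$. Then
$X=\sum_m a_m\hat u_{mk}^\ast u_{ml}$ satisfies
\begin{align}
\E\{X\}&=\chi\sum_m b_m\delta_{ml},\label{eq:mean}\\
\Var\{X\}&=\sum_m a_m^2\gamma_{mk}\delta_{ml}
+\sum_{i\in\cP_k}\sum_{m,m'}b_mb_{m'}\tr(\bTh_{ml}\bTh_{m'i})
+\chi\sum_m b_m^2\tr(\bTh_{ml}^2).\label{eq:var}
\end{align}
\end{lemma}
\begin{proof}
The proof is in Appendix~\ref{app:gain}.
\end{proof}

The proof gives each term of \eqref{eq:var} a meaning. The first is the variance
that independent Gaussian channels of the same powers would produce. The second
is the variance of $\EZ\{X\}$, a fluctuation common to all the APs. The third
appears because the conditional powers of $\hat u_{mk}$ and $u_{ml}$ both depend
on $\bz_l$ when the two users share a pilot.

\begin{remark}
As a check, take $K=N=1$, no direct links, and
$\pmb{\Phi}=\mathbf{R}_m=\Rt_1=p\tau_p=a_m=1$. Then
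$2X=|z_1|^2\sum_m|h_m|^2+z_1\sum_m h_m^\ast w_{pm1}^\ast$. The two summands are
uncorrelated, with variances $M^2+2M$ and $M$. This agrees with the value
$\Var\{X\}=M/2+M^2/4+M/4$ given by \eqref{eq:var}. Moreover, the law of large
numbers gives $X/M\to|z_1|^2/2$ almost surely, a random limit of the kind known
for keyhole channels \cite{NgoLarsson}. The deterministic limit stated for fixed
$N$ in \cite[Section~III-B, Case~I]{Chien} therefore does not hold in general.
The two theorems below do not depend on that limit.
\end{remark}

\section{Uplink Transmission and Net Throughput With MR Combining}\label{sec:UL}

This section defines the uplink SINR and evaluates it by means of
Lemma~\ref{lem:gain}.

\subsection{Uplink Transmission Phase}

User~$l$ sends a unit-power symbol $s_l$ with normalized SNR $\rho_u\eta_l$,
where $0\leq\eta_l\leq1$. AP~$m$ receives
$\sum_l\sqrt{\rho_u\eta_l}\,u_{ml}s_l+w_{um}$ with $w_{um}\sim\CN(0,1)$.
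Multiplying by $\hat u_{mk}^\ast$ and adding over the APs yields
\begin{equation}\label{eq:ruk}
r_{uk}=\sum_l\sqrt{\rho_u\eta_l}\,G_{kl}s_l+n_k,\qquad
G_{kl}=\sum_m\hat u_{mk}^\ast u_{ml},\qquad
n_k=\sum_m\hat u_{mk}^\ast w_{um}.
\end{equation}

\subsection{Uplink Ergodic Net Throughput}

Let $B$ be the bandwidth and $\nu_u$ the fraction of the data symbols used for
the uplink. The net throughput of user~$k$ is
$R_{uk}=B\nu_u(1-\tau_p/\tau_c)\log_2(1+\mathrm{SINR}_{uk})$, where
\begin{equation}\label{eq:ULdef}
\mathrm{SINR}_{uk}=\frac{\rho_u\eta_k|\E\{G_{kk}\}|^2}
{\rho_u\eta_k\Var\{G_{kk}\}+\rho_u\sum_{l\neq k}\eta_l\E\{|G_{kl}|^2\}
+\E\{|n_k|^2\}}.
\end{equation}
The denominator consists of the beamforming uncertainty, the interference, and
the noise. If $\gamma_{mk}=0$ for all $m$, then $r_{uk}=0$ and we read the SINR
as zero.

\begin{theorem}[{\cite[Theorem~1]{Chien}}]\label{thm:UL}
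With MR combining, $R_{uk}$ is achievable and
\begin{equation}
\mathrm{SINR}_{uk}=\frac{\rho_u\eta_k\big(\sum_m\gamma_{mk}\big)^2}
{\mathsf{MI}_{uk}+\sum_m\gamma_{mk}},
\end{equation}
where
\begin{equation}\label{eq:MIu}
\begin{split}
\mathsf{MI}_{uk}={}&\rho_u\sum_l\sum_m\eta_l\gamma_{mk}\delta_{ml}
+p\tau_p\rho_u\sum_l\sum_{i\in\cP_k}\sum_{m,m'}
\eta_lc_{mk}c_{m'k}\tr(\bTh_{ml}\bTh_{m'i})\\
&+p\tau_p\rho_u\sum_{l\in\cP_k}\sum_m\eta_lc_{mk}^2\tr(\bTh_{ml}^2)
+p\tau_p\rho_u\sum_{l\in\cP_k\setminus\{k\}}
\eta_l\Big(\sum_mc_{mk}\delta_{ml}\Big)^2.
\end{split}
\end{equation}
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:UL}.
\end{proof}

The first three terms of \eqref{eq:MIu} are those of \eqref{eq:var}, summed over
the users. The fourth, which is the coherent interference caused by pilot
contamination, comes from the mean \eqref{eq:mean}.

\section{Downlink Transmission and Net Throughput With MR Precoding}
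\label{sec:DL}

The downlink gains have the same form as the uplink gains, with other weights
and with the roles of the two users exchanged.

\subsection{Downlink Transmission Phase}

AP~$m$ sends $\sqrt{\rho_d}\sum_l\sqrt{\eta_{ml}}\,\hat u_{ml}^\ast q_l$. Here,
$\rho_d$ is the normalized SNR, $q_l$ is the unit-power symbol for user~$l$, and
the deterministic coefficients $\eta_{ml}\geq0$ satisfy
$\sum_l\eta_{ml}\gamma_{ml}\leq1$. User~$k$ receives
\begin{equation}\label{eq:rdk}
r_{dk}=\sqrt{\rho_d}\sum_lD_{kl}q_l+w_{dk},\qquad
D_{kl}=\sum_m\sqrt{\eta_{ml}}\,\hat u_{ml}^\ast u_{mk},\qquad
w_{dk}\sim\CN(0,1).
\end{equation}

\subsection{Downlink Ergodic Net Throughput}

With $\nu_d=1-\nu_u$, the net throughput of user~$k$ is
$R_{dk}=B\nu_d(1-\tau_p/\tau_c)\log_2(1+\mathrm{SINR}_{dk})$, where
\begin{equation}\label{eq:DLdef}
\mathrm{SINR}_{dk}=\frac{\rho_d|\E\{D_{kk}\}|^2}
{\rho_d\Var\{D_{kk}\}+\rho_d\sum_{l\neq k}\E\{|D_{kl}|^2\}+1}.
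\end{equation}

\begin{theorem}[{\cite[Theorem~2]{Chien}}]\label{thm:DL}
With MR precoding, $R_{dk}$ is achievable and
\begin{equation}
\mathrm{SINR}_{dk}=
\frac{\rho_d\big(\sum_m\sqrt{\eta_{mk}}\,\gamma_{mk}\big)^2}{\mathsf{MI}_{dk}+1},
\end{equation}
where
\begin{equation}\label{eq:MId}
\begin{split}
\mathsf{MI}_{dk}={}&\rho_d\sum_l\sum_m\eta_{ml}\gamma_{ml}\delta_{mk}
+p\tau_p\rho_d\sum_l\sum_{i\in\cP_l}\sum_{m,m'}
\sqrt{\eta_{ml}\eta_{m'l}}\,c_{ml}c_{m'l}\tr(\bTh_{mk}\bTh_{m'i})\\
&+p\tau_p\rho_d\sum_{l\in\cP_k}\sum_m\eta_{ml}c_{ml}^2\tr(\bTh_{mk}^2)
+p\tau_p\rho_d\sum_{l\in\cP_k\setminus\{k\}}
\Big(\sum_m\sqrt{\eta_{ml}}\,c_{ml}\delta_{mk}\Big)^2.
\end{split}
\end{equation}
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:DL}.
\end{proof}

Table~\ref{tab:compare} lists the steps of the original argument that are no
longer needed. Both arguments start from the same Gaussian moment formula, so
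the saving does not come from a stronger imported result.

\begin{table}[t]
\caption{Comparison of the two proofs of Theorems~\ref{thm:UL} and~\ref{thm:DL}}
\label{tab:compare}
\centering
\begin{tabular}{|l|l|l|}
\hline
Step & \cite[Appendices B, C, E, F]{Chien} & This paper\\
\hline
Preliminary fourth-order channel identities & Five, and a corollary & None\\
Desired, pilot-sharing, and other users & Three calculations & One calculation\\
Equal and distinct AP indices & Separated in each calculation & Not separated\\
Direct links and pilot noise & Expanded into cross terms & Additive constants\\
Downlink & Second computation & Substitution\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:concl}

Given the user--RIS channels, an RIS-assisted Cell-Free Massive MIMO system is a
Gaussian system with independent APs. Together with the law of total variance,
this fact reduces the uplink and downlink throughput expressions of \cite{Chien}
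to one three-term variance formula. The same conditioning may also shorten the
analysis of multi-antenna APs and of networks with several surfaces.

\appendix

\subsection{Two Standard Lemmas}\label{app:useful}

The first lemma is the Gaussian fourth-moment formula \cite{Isserlis,Reed},
written as a covariance. An equivalent form is \cite[Lemma~5]{Chien}.

\begin{lemma}\label{lem:gauss}
For jointly circular Gaussian vectors $\bx_1,\ldots,\bx_4$ of equal length,
\begin{equation}
\Cov\{\bx_1^H\bx_2,\bx_3^H\bx_4\}
=\tr\big(\E\{\bx_2\bx_4^H\}\,\E\{\bx_3\bx_1^H\}\big).
\end{equation}
In particular, $\Var\{v^\ast u\}=\E\{|v|^2\}\E\{|u|^2\}$ for jointly circular
Gaussian scalars $v$ and $u$, whatever their correlation.
\end{lemma}
\begin{proof}
Write $\bx_r=\bL_r\pmb{\xi}$ with a common $\pmb{\xi}\sim\CN(\mathbf{0},\mathbf{I})$.
The entries of $\pmb{\xi}$ are independent and circularly symmetric, with
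$\E\{|\xi_i|^2\}=1$ and $\E\{|\xi_i|^4\}=2$. Hence the products
$\xi_i^\ast\xi_j$, indexed by the ordered pairs $(i,j)$, are uncorrelated and
have unit variance. It follows that
$\Cov\{\pmb{\xi}^H\mathbf{P}\pmb{\xi},\pmb{\xi}^H\mathbf{Q}\pmb{\xi}\}
=\tr(\mathbf{P}\mathbf{Q}^H)$. Take $\mathbf{P}=\bL_1^H\bL_2$ and
$\mathbf{Q}=\bL_3^H\bL_4$, and use $\E\{\bx_r\bx_s^H\}=\bL_r\bL_s^H$.
\end{proof}

The second lemma is the use-and-then-forget bound \cite{Medard,Marzetta}, which
\cite{Chien} quotes. It is needed only for achievability.

\begin{lemma}\label{lem:uatf}
Let $r=\sum_lF_ls_l+n$, where the $s_l$ are independent $\CN(0,1)$ variables
that are independent of the square-integrable vector $(F_1,\ldots,F_K,n)$, and
$\E\{|n|^2\}>0$. Then the mutual information satisfies
\begin{equation}
I(s_k;r)\geq\log_2(1+S),\qquad
S=\frac{|\E\{F_k\}|^2}{\Var\{F_k\}+\sum_{l\neq k}\E\{|F_l|^2\}+\E\{|n|^2\}}.
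\end{equation}
\end{lemma}
\begin{proof}
The best linear estimate of $s_k$ from $r$ has mean-square error
$1-|\E\{F_k\}|^2/\E\{|r|^2\}=1/(1+S)$. The Gaussian law maximizes differential
entropy for a given power, so $h(s_k|r)\leq\log_2(\pi e/(1+S))$, whereas
$h(s_k)=\log_2(\pi e)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gain}}\label{app:gain}

Put $v_m=a_m\hat u_{mk}=b_m\sum_{i\in\cP_k}u_{mi}+a_mc_{mk}w_{pmk}$, so that
$X=\sum_mv_m^\ast u_{ml}$. The mean \eqref{eq:mean} follows from
\eqref{eq:second}. With $\bt=\sum_{i\in\cP_k}\bz_i$ and $\bA=\sum_mb_m\bA_m$,
\eqref{eq:cond} gives
\begin{equation}\label{eq:forms}
\begin{aligned}
\EZ\{X\}&=\bt^H\bA\bz_l+\Big[\chi\sum\nolimits_mb_m\beta_{ml}\Big],\\
V_m:=\EZ\{|v_m|^2\}&=b_m^2\,\bt^H\bA_m\bt
+\Big[b_m^2\sum\nolimits_{i\in\cP_k}\beta_{mi}+a_m^2c_{mk}^2\Big],\\
U_m:=\EZ\{|u_{ml}|^2\}&=\bz_l^H\bA_m\bz_l+\big[\beta_{ml}\big].
\end{aligned}
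\end{equation}
The bracketed terms are deterministic, so they drop out of all variances and
covariances.

Given $\mathbf{Z}$, the pairs $(v_m,u_{ml})$ are circular Gaussian and
independent across $m$. The scalar case of Lemma~\ref{lem:gauss} thus gives
$\Var_{\mathbf{Z}}\{X\}=\sum_mV_mU_m$, and the law of total variance,
$\Var\{X\}=\E\{\Var_{\mathbf{Z}}\{X\}\}+\Var\{\EZ\{X\}\}$, becomes
\begin{equation}\label{eq:total}
\Var\{X\}=\sum_m\E\{V_m\}\E\{U_m\}+\Var\{\bt^H\bA\bz_l\}+\sum_m\Cov\{V_m,U_m\}.
\end{equation}
The matrices $\bA$ and $\bA_m$ are Hermitian, and $\bt,\bz_l$ are jointly
circular Gaussian with $\E\{\bt\bt^H\}=\sum_{i\in\cP_k}\Rt_i$ and
$\E\{\bt\bz_l^H\}=\chi\Rt_l$. Therefore
\begin{align}
\E\{V_m\}\E\{U_m\}&\stackrel{(a)}{=}a_m^2\gamma_{mk}\delta_{ml},\\
\Var\{\bt^H\bA\bz_l\}&\stackrel{(b)}{=}\sum_{i\in\cP_k}\tr(\bA\Rt_l\bA\Rt_i)
=\sum_{i\in\cP_k}\sum_{m,m'}b_mb_{m'}\tr(\bTh_{ml}\bTh_{m'i}),\\
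\Cov\{V_m,U_m\}&\stackrel{(c)}{=}\chi\,b_m^2\tr(\bA_m\Rt_l\bA_m\Rt_l)
=\chi\,b_m^2\tr(\bTh_{ml}^2),
\end{align}
where $(a)$ uses \eqref{eq:second} and \eqref{eq:est}, while $(b)$ and $(c)$ are
Lemma~\ref{lem:gauss} applied to $(\bt,\bA\bz_l,\bt,\bA\bz_l)$ and
$(\bt,\bA_m\bt,\bz_l,\bA_m\bz_l)$, respectively. With these values,
\eqref{eq:total} is \eqref{eq:var}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:UL}}\label{app:UL}

Achievability follows from Lemma~\ref{lem:uatf} applied to \eqref{eq:ruk}. The
denominator of \eqref{eq:ULdef} equals
\[
\rho_u\sum_l\eta_l\Var\{G_{kl}\}
+\rho_u\sum_{l\neq k}\eta_l|\E\{G_{kl}\}|^2+\E\{|n_k|^2\}.
\]
Apply Lemma~\ref{lem:gain} to $G_{kl}$, with $a_m=1$. By \eqref{eq:var}, the
first sum gives the first three terms of \eqref{eq:MIu}. By \eqref{eq:mean}, the
second sum gives the fourth term, and
$\E\{G_{kk}\}=\sum_m\sqrt{p\tau_p}\,c_{mk}\delta_{mk}=\sum_m\gamma_{mk}$.
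Finally, $\E\{|n_k|^2\}=\sum_m\gamma_{mk}$, because the $w_{um}$ are independent
of each other and of the estimates.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:DL}}\label{app:DL}

Achievability follows from Lemma~\ref{lem:uatf} applied to \eqref{eq:rdk}. The
denominator of \eqref{eq:DLdef} equals
\[
\rho_d\sum_l\Var\{D_{kl}\}+\rho_d\sum_{l\neq k}|\E\{D_{kl}\}|^2+1.
\]
Apply Lemma~\ref{lem:gain} to $D_{kl}$, with $k$ and $l$ exchanged and
$a_m=\sqrt{\eta_{ml}}$, noting that $k\in\cP_l$ if and only if $l\in\cP_k$. The
first sum gives the first three terms of \eqref{eq:MId}, the second sum gives
the fourth, and
$\E\{D_{kk}\}=\sum_m\sqrt{\eta_{mk}}\,\gamma_{mk}$.\hfill$\square$

\begin{thebibliography}{11}

\bibitem{Marzetta}
T.~L. Marzetta, E.~G. Larsson, H.~Yang, and H.~Q. Ngo, \emph{Fundamentals of
Massive MIMO}. Cambridge University Press, 2016.

\bibitem{NgoCF}
H.~Q. Ngo, A.~Ashikhmin, H.~Yang, E.~G. Larsson, and T.~L. Marzetta,
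``Cell-free massive MIMO versus small cells,'' \emph{IEEE Trans. Wireless
Commun.}, vol.~16, no.~3, pp.~1834--1850, 2017.

\bibitem{Wu}
Q.~Wu and R.~Zhang, ``Intelligent reflecting surface enhanced wireless network
via joint active and passive beamforming,'' \emph{IEEE Trans. Wireless
Commun.}, vol.~18, no.~11, pp.~5394--5409, 2019.

\bibitem{Chien}
T.~Van~Chien, H.~Q. Ngo, S.~Chatzinotas, M.~Di~Renzo, and B.~Ottersten,
``Reconfigurable intelligent surface-assisted cell-free massive MIMO systems
over spatially-correlated channels,'' \emph{IEEE Trans. Wireless Commun.},
vol.~21, no.~7, pp.~5106--5128, 2022, arXiv:2104.08648.

\bibitem{ChienNote}
T.~Van~Chien, H.~Q. Ngo, S.~Chatzinotas, and B.~Ottersten, ``Reconfigurable
intelligent surface-assisted massive MIMO: Favorable propagation, channel
hardening, and rank deficiency,'' arXiv:2107.03434, 2021.

\bibitem{Shi}
E.~Shi, J.~Zhang, Z.~Wang, D.~W.~K. Ng, and B.~Ai, ``Uplink performance of
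RIS-aided cell-free massive MIMO system over spatially correlated channels,''
arXiv:2209.13845, 2022.

\bibitem{Ezaz}
M.~Ezaz and A.~Vosoughi, ``Energy-efficient RIS-assisted user-centric cell-free
massive MIMO: A game-theoretic framework,'' arXiv:2612.05021, 2026.

\bibitem{Isserlis}
L.~Isserlis, ``On a formula for the product-moment coefficient of any order of a
normal frequency distribution in any number of variables,'' \emph{Biometrika},
vol.~12, pp.~134--139, 1918.

\bibitem{Reed}
I.~S. Reed, ``On a moment theorem for complex Gaussian processes,'' \emph{IRE
Trans. Inf. Theory}, vol.~8, no.~3, pp.~194--195, 1962.

\bibitem{Medard}
M.~M\'edard, ``The effect upon channel capacity in wireless communications of
perfect and imperfect knowledge of the channel,'' \emph{IEEE Trans. Inf.
Theory}, vol.~46, no.~3, pp.~933--946, 2000.

\bibitem{NgoLarsson}
H.~Q. Ngo and E.~G. Larsson, ``No downlink pilots are needed in TDD massive
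MIMO,'' \emph{IEEE Trans. Wireless Commun.}, vol.~16, no.~5, pp.~2921--2935,
2017.

\end{thebibliography}

\end{document}
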